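\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}
\newtheorem{question}[theorem]{\indent\sc Question}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
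\newcommand{\sM}{{\mathsf M}}
\newcommand{\sS}{{\mathsf S}}
\newcommand{\hA}{{\widehat A}}
\newcommand{\cHom}{{\mathcal H}om}
\newcommand{\cEnd}{{\mathcal E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Quiver resolutions for arbitrary finite groups]{Danilov-type resolutions and the extended McKay quiver of an arbitrary finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E16; Secondary 14F08, 14L24, 16G20}
\keywords{McKay correspondence; Danilov resolution; weighted blow-ups; tilting bundles; moduli of quiver representations}

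\begin{abstract}
Let $G$ be any finite group and let $V$ be a representation in which every nontrivial irreducible representation of $G$ occurs at least four times. We resolve $V/G$ by a sequence of weighted blow-ups and construct a tilting bundle on the resolution, whose quiver contains the McKay quiver. We prove that the resolution is a connected component of a fine moduli space of stable representations of this quiver. Thus almost every representation of every finite group has a McKay correspondence in both its modular and its derived form.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G\subset\GL(V)$ one would like to resolve $V/G$ by a moduli space of stable quiver representations, in the sense of King~\cite{King}, in such a way that the universal family induces a derived equivalence. For $G\subset\SL(3,\CC)$ the McKay quiver does this, by Bridgeland, King and Reid~\cite{BKR}, and it yields all projective crepant resolutions~\cite{CI,Yam}. Derived equivalences are also known for symplectic resolutions~\cite{Hai,BK}. For $G\subset\GL(2,\CC)$ the resolutions given by the McKay quiver were determined by Ishii~\cite{Ish} and Nimura~\cite{Nim}. When the resolution is not crepant, a derived equivalence requires a different quiver. For minimal resolutions of surfaces this is the quiver of Wemyss's reconstruction algebra~\cite{Wem}, which has fewer vertices than the McKay quiver.

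Positive discrepancies first occur for the terminal singularities $\frac1r(1,a,r-a)$, which Danilov~\cite{Dan} resolved by repeated weighted blow-ups. K\k{e}dzierski~\cite{Ked} identified this resolution with the normalization of the coherent component of a moduli space of McKay quiver representations, and Jung~\cite{Jung} showed that the component is normal. Both arguments are toric. So are Kawamata's comparisons of derived categories for abelian groups~\cite{Kaw1,Kaw2}. We know of no earlier modular and derived correspondence which applies to an arbitrary finite group.

In this paper we obtain one for every finite group $G$ and every $V$ which contains each nontrivial irreducible representation at least four times. Our main result (Theorem~\ref{t:main}) says that $V/G$ has a projective resolution $Y$, an isomorphism over the smooth locus, with three properties.
\begin{enumerate}[(i)]
\item It carries a family of McKay quiver representations which embeds $D^b_G(V)$ in $D^b(Y)$.
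\item This family extends to a tilting bundle. Hence $Y$ is derived equivalent to a quiver with relations, obtained by adding vertices to the McKay quiver.
\item It is a connected component of a fine moduli space of stable representations of the extended quiver. No normalization is needed.
\end{enumerate}
Among the representations of $G$ with all multiplicities at most $n$, the proportion satisfying the hypothesis tends to $1$ as $n$ grows, and every representation is a direct summand of one which satisfies it. Some hypothesis is necessary for (i), see Remark~\ref{r:canonical}. We do not treat all canonical quotient singularities, and we do not decide whether the moduli space has other components.

As in~\cite{Ked}, we build the family along a recursively defined resolution and then look for a stability condition. In higher dimension the centres of the blow-ups are themselves complicated orbifolds, so the induction has to cover all fixed loci at once. The role of the hypothesis is that, after a preliminary stage, the presence of all characters in a tangent space is inherited by a weighted blow-up. This keeps the discrepancy large on every fixed locus. Stability then comes from an explicit polynomial, which is divisible by $t^a-1$, with positive quotient, for every weight $a$ of the blow-up.

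Several ingredients are known. The removal of stabilizers follows Kirwan~\cite{Kir} and the destackification of Bergh and Rydh~\cite{Bergh,BR}. We use the valuations of Ito and Reid~\cite{IR} and the weighted blow-ups of~\cite{QR}. The functor $\Phi$ below is that of Kawamata~\cite{Kaw1}, and its local analysis is a simple case of the window method~\cite{HL,BFK}. Extension groups are removed by universal extensions, as in~\cite{VdB,HP}, and by ample twists, as in~\cite{CM}. The passage from stable point modules to a component of a moduli space is due to Bergman and Proudfoot~\cite{BP}.

Section~\ref{s:notation} fixes notation. Section~\ref{s:blowups} describes weighted blow-ups and their fixed loci, and the resolution is defined in Section~\ref{s:resolution}. We carry a tilting bundle through one blow-up in Section~\ref{s:tilting}, and a stability condition in Section~\ref{s:stability}. Section~\ref{s:bundles} treats the fixed loci inside exceptional divisors. The main theorem is proved in Section~\ref{s:main}.

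\section{Notation}\label{s:notation}

We work over $\CC$. An \emph{orbifold} is a pair $(M,\Gamma)$ of the following kind. The identity component $\Gamma^0$ of the linear algebraic group $\Gamma$ is a central torus. The variety $M$ is smooth and quasi-projective, possibly disconnected, and $\Gamma$ acts on it with finite stabilizers $\Gamma_x$. There is a good quotient $M\to X$, with $X$ projective over an affine scheme of finite type. The action need not be effective.

We write $\pi:\cX=[M/\Gamma]\to X$ for the quotient stack, and $(n)$ for the twist by the $n$-th power of a fixed ample line bundle on $X$. The functor $\pi_*$ is exact. By Luna's slice theorem~\cite{Luna}, only finitely many subgroups occur as stabilizers. The multiplicity of a nontrivial irreducible representation of $\Gamma_x$ in the tangent space $\Tan_xM$ depends only on the stack.

A \emph{stratum} is a connected component of the fixed locus $M^K$ of a finite subgroup $K\subset\Gamma$, possibly trivial. The components of an intersection of strata are strata. If $F$ is a stratum and $H\supset\Gamma^0$ is a subgroup preserving $F$, then $(F,H)$ is an orbifold. We call it a \emph{stratum orbifold} of $(M,\Gamma)$.

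Let $T$ be a vector bundle on $\cX$ with $\Ext^{>0}(T,T)=0$, and put $\Lambda=\End(T)$. The thick subcategory $\langle T\rangle$ generated by $T$ is $K^b(\add T)$, where $\add T$ consists of the summands of finite sums of copies of $T$. We call $T$ \emph{tilting} if it also generates $D_{qc}(\cX)$. In that case $\langle T\rangle$ contains all perfect complexes, and $\RHom(T,-)$ is an equivalence with the derived category of right $\Lambda$-modules~\cite{Kel}.

A finite-dimensional left $\Lambda$-module $\sM$ gives the functor
\[
\sM(\cF)=\RHom(T,\cF)\otimes^{L}_\Lambda\sM
\]
on $\langle T\rangle$. Taking Euler characteristics, each $\theta\in K_0\langle T\rangle$ gives an integer $\theta(\sM)$. A nonzero module is \emph{$\theta$-stable} if $\theta(\sM)=0$ and $\theta(\sM')>0$ for all nonzero proper submodules. Semistability is defined with $\ge$. The semistable modules form an abelian category, closed under extensions, whose simple objects are the stable modules.

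For $x\in M$ and an irreducible representation $\tau$ of $\Gamma_x$, the \emph{point module} $T_{x,\tau}$ is $\Hom_{\Gamma_x}(\tau,T_x)$. It is dual to $\Hom(T,\tau_x)$, where $\tau_x$ is the corresponding simple sheaf. In particular it is nonzero when $T$ is tilting.

\begin{definition}
An orbifold is \emph{good} if it has a tilting bundle $T$ and a class $\theta\in K_0\langle T\rangle$ for which all point modules are $\theta$-stable.
\end{definition}

This is a property of the stack, and a disjoint union of good orbifolds is good.

\section{Weighted blow-ups and their strata}\label{s:blowups}

\begin{definition}
A \emph{centre of index $r\ge1$} in $(M,\Gamma)$ is a smooth, closed, nowhere dense, $\Gamma$-stable subvariety $Z$, together with an embedding $\iota_\alpha:\mu_r\to\Gamma$ for each connected component $Z_\alpha$. We require $\iota_{\gamma\alpha}=\gamma\iota_\alpha\gamma^{-1}$. If $r>1$, we also require that $Z_\alpha$ be a component of the fixed locus of $\iota_\alpha(\mu_r)$.
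\end{definition}

The subgroup $\iota_\alpha(\mu_r)$ is central in the stabilizer $\Gamma_\alpha$ of $Z_\alpha$, and we often denote it by $\mu_r$. It acts on the normal bundle by characters $\zeta^{a_i}$ with $1\le a_i\le r$. We call the $a_i$ the \emph{weights}. They all equal $1$ if $r=1$, and are less than $r$ otherwise. Put
\[
\ell=\sum_ia_i,\qquad \Sigma=\text{the set of distinct weights}.
\]
Both are locally constant on $Z$.

Choose local equations $x_i$ of $Z$ which are eigenfunctions of weights $a_i$. Let $I_j$ be the ideal generated by the monomials $\prod x_i^{m_i}$ with $\sum a_im_i\ge j$. It does not depend on the choice. Indeed, each monomial in the expansion of another equation of weight $a$ has positive weighted degree congruent to $a$ modulo $r$, hence degree at least $a$. The variety
\[
B=\Spec_M\bigoplus_{j\in\ZZ}I_jt^{-j}
\]
is smooth. Its local coordinates are $t$, the $u_i=x_it^{-a_i}$, and coordinates on $Z$. The group $\Gamma\times\Gm$ acts on it, with $\Gm$ scaling $u_i$ by weight $a_i$ and $t$ by weight $-1$. Put
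\[
B^+=B\setminus\{u=0\},\qquad E=\{t=0\},\qquad E^+=E\cap B^+ .
\]
Then $B^+\setminus E^+=(M\setminus Z)\times\Gm$. The group
\[
\Pi_\alpha=\{(\iota_\alpha(\zeta),\zeta^{-1}):\zeta\in\mu_r\}
\]
fixes the $u_i$ and multiplies $t$ by $\zeta$. It therefore acts by reflections along the component $E_\alpha$ lying over $Z_\alpha$.

\begin{definition}\label{d:blowup}
Suppose that $\Pi\subset\Gamma\times\Gm$ is a finite normal subgroup whose stabilizer is $\Pi_\alpha$ at each point of $E_\alpha^+$, and is trivial at the other points of $B^+$. The \emph{weighted blow-up} along $Z$ is the pair
\[
M'=B^+/\Pi,\qquad\Gamma'=(\Gamma\times\Gm)/\Pi .
\]
Its exceptional divisor is $D=E^+/\Pi$, and we put $\cX'=[M'/\Gamma']$.
\end{definition}

For $r=1$ we always take $\Pi=1$, and obtain the ordinary blow-up of $\cX$. If $\Gamma$ is a torus and $Z=Z_\alpha$ is connected, we can take $\Pi=\Pi_\alpha$. The steps of the Danilov resolution are of this second kind.

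Let $z\in Z_\alpha$ and $A=\Gamma_z$. Write the tangent space of a slice at $z$ as $W_0\oplus N$, where $N$ is the normal space to $Z$. Set
\[
\hA=(A\times\Gm)/\Pi_\alpha,\qquad W=W_0\times N\times\CC,\qquad W^+=W\setminus\{u=0\}.
\]
Here $\Gm$ acts trivially on $W_0$, with weights $a_i$ on the coordinates $u_i$ of $N$, and with weight $-r$ on the last coordinate $s$. The words \emph{near $z$} will mean after base change to the completed local ring of $X$ at the image of $z$.

\begin{lemma}\label{l:model}
The pair $(M',\Gamma')$ is an orbifold, whose quotient $X'$ is projective over $X$. The stacks $\cX$ and $\cX'$ agree away from $Z$. Near $z$ we have
\[
\cX=[W_0\times N/A],\qquad\cX'=[W^+/\hA],\qquad D=\{s=0\}.
\]
\end{lemma}

\begin{proof}
The variety $M'$ is smooth because the stabilizers in $\Pi$ are generated by reflections. To construct $X'$ we may assume that $X$ is affine. All $\Gamma$-orbits in $B$ are closed. So for $b\in B^+$ there is a homogeneous $\Gamma$-invariant function $ft^{-j}$ which vanishes on $\{u=0\}$ but not at $b$. If $j\le0$, then $f\in I_1$ and $t(b)\ne0$, and we may replace the function by $ft^{-1}$. Hence $B^+$ is the semistable locus for a character of $\Gm$, with good quotient $X'=\Proj\bigoplus_{j\ge0}I_j^\Gamma$.

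By the slice theorem, near $z$ we have $M=\Gamma\times^A(W_0\times N)$ and $Z=\Gamma\times^AW_0$. Thus $B=\Gamma\times^A(W_0\times N\times\CC_t)$. The quotient of the fibre by $\Pi_\alpha$ is $W$, with $s=t^r$. The group $(\Pi\cap(A\times\Gm))/\Pi_\alpha$ acts freely on $W^+$. Dividing both $W^+$ and $\hA$ by it does not change the stack.
\end{proof}

\begin{definition}\label{d:bundle}
Let $(F,H)$ be an orbifold with $F$ connected, and let $\mu_r\subset H$ be a central subgroup acting trivially. Put $\widehat H=(H\times\Gm)/\mu_r$, with $\mu_r$ embedded antidiagonally. Let $\overline E\ne F$ be a smooth $\widehat H$-variety with $\Gm$-fixed locus $F$, such that taking limits as $\lambda\to0$ defines an affine morphism $\overline E\to F$. We call $[(\overline E\setminus F)/\widehat H]$ a \emph{weighted projective bundle} over $[F/H]$.
\end{definition}

As in Lemma~\ref{l:model}, this is an orbifold. Its local model is $[W^+/\hA]$ with $W=W_0\times N$, where $\Gm$ has positive weights on $N$ and there is no coordinate $s$.

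\begin{lemma}\label{l:strata}
The stack of a stratum orbifold of $(M',\Gamma')$ has one of the following forms, for some stratum orbifold $(F,H)$ of $(M,\Gamma)$:
\begin{enumerate}[(a)]
\item the weighted blow-up of $(F,H)$ along $F\cap Z$, of index $r$, where $F\not\subset Z$;
\item a weighted projective bundle over $[F/H]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(F',H')$ be the given stratum orbifold. The group $\Pi$ permutes transitively the irreducible components of the preimage of $F'$ in $B^+$. Let $\widetilde F$ be one of them, and let $\widetilde K$ be its generic stabilizer. Stabilizers on $B^+$ surject onto those on $M'$. So the component of $(B^+)^{\widetilde K}$ containing $\widetilde F$ maps into $F'$, and therefore equals $\widetilde F$.

The stabilizer of $\widetilde F$ in the preimage of $H'$ has the form $H\times\Gm$, with $H\supset\Gamma^0$. It surjects onto $H'$, with kernel $\Pi_F=\Pi\cap(H\times\Gm)$. The map $\widetilde F/\Pi_F\to F'$ is finite and birational, hence an isomorphism. If $\widetilde F$ meets $E_\alpha$, then $\Pi_\alpha$ centralizes $\widetilde K$ and fixes a point of $\widetilde F$. So in that case $\Pi_\alpha\subset\Pi_F$.

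Suppose that $\widetilde F\not\subset E$. Then $\widetilde K\subset\Gamma$, and $\widetilde F$ is the closure of $(F\setminus Z)\times\Gm$ for a component $F$ of $M^{\widetilde K}$. The linear local model shows that this closure is the variety $B^+$ formed from $F\cap Z\subset F$. The group $\Pi_F$ satisfies the condition of Definition~\ref{d:blowup}, which gives (a).

Suppose that $\widetilde F\subset E_\alpha$. The component $\overline E$ of $E_\alpha^{\widetilde K}$ containing $\widetilde F$ is smooth. The group $\Gm$ contracts it onto a component $F$ of $Z_\alpha^K$, where $K$ is the projection of $\widetilde K$ to $\Gamma$, and $\widetilde F=\overline E\setminus F$. This $F$ is a stratum whenever $Z_\alpha$ is a stratum. That is automatic for $r>1$, and for $r=1$ we use the lemma only under this assumption. Finally, $\Pi_F/\Pi_\alpha$ acts freely on $\widetilde F$, which gives (b).
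\end{proof}

The numerical condition that we need along a centre is
\begin{equation}\label{e:star}
\ell>r+\sum_{a\in\Sigma}(a-1).
\end{equation}
For comparison, $\ell>r$ says that the blow-up has positive discrepancy.

\begin{definition}
A weighted blow-up is \emph{admissible} if the components of $Z$ are strata and, when $r>1$, the following holds. For every stratum $F\not\subset Z$, the weights of $F\cap Z$ in $F$ satisfy~\eqref{e:star} at all points of $F\cap Z$.
\end{definition}

\section{Recursive definition of the resolution}\label{s:resolution}

In this section $G$ is a nontrivial finite group, and each nontrivial irreducible representation of $G$ occurs in $V$ at least four times. Then $G$ acts faithfully and without reflections. So the smooth locus of $V/G$ is the set of free orbits.

\begin{definition}
A point of an orbifold is \emph{rich} if its stabilizer is abelian and each nontrivial character of the stabilizer occurs in the tangent space at least four times.
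\end{definition}

If $\mu_r\subset A$, the \emph{weight} of a character of $A$ is the number $a\in[0,r)$ for which it restricts to $\zeta^a$.

\begin{lemma}\label{l:rich}
Let $\Gamma$ be a torus and let $Z$ be a connected centre of index $r\ge2$. Let $b$ be its largest weight, and assume $b\ge r-2$. Assume that for every $z\in Z$, each character of $\Gamma_z$ with weight in $[1,b]$ occurs at least four times in the normal space. Then the weighted blow-up is admissible. Every point of $D$ over $z$ is rich, and its stabilizer has order less than $|\Gamma_z|$.
\end{lemma}

\begin{proof}
Let $F\not\subset Z$ be a component of $M^K$ through $z$, and put $e=|K\cap\mu_r|$. Then $e$ is a proper divisor of $r$. The weights of the characters of $\Gamma_z/K$ are exactly the multiples of $e$. So the set $\Sigma$ of weights of $N^K$ consists of the multiples of $e$ in $[1,b]$, each occurring at least four times. Its largest element $a$ is $r-e$ if $e\ge2$, and is $b\ge\max(1,r-2)$ if $e=1$. In both cases $3a\ge r$. Hence
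\[
\ell-\sum_{a'\in\Sigma}(a'-1)\ge3a+1>r,
\]
and the blow-up is admissible.

Let $y\in W^+$ be a point of $D$ over $z$. Some coordinate $u_i$ is nonzero at $y$. Let $\psi$ be its character of $\hA$, which has $\Gm$-weight $a_i\le b$. The stabilizer $\hA_y$ lies in $\ker\psi$, a group of order $|\Gamma_z|\,a_i/r<|\Gamma_z|$. Extend any character of $\hA_y$ to $\hA$. Multiplying by a power of $\psi$, we can arrange that its $\Gm$-weight lies in $[1,a_i]$. It then occurs at least four times in $N\subset\Tan_yW$.
\end{proof}

\begin{proposition}\label{p:resolution}
There is a finite sequence of admissible weighted blow-ups which starts from $(V,G)$ and ends with a free action. The final quotient $Y$ is smooth and projective over $V/G$, and $Y\to V/G$ is an isomorphism over the smooth locus.
\end{proposition}

\begin{proof}
Every centre below consists of points with nontrivial stabilizer. So the second sentence follows from the first and Lemma~\ref{l:model}.

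\emph{Step 1: making $G$ act freely.} We make one blow-up for each $m=|G|,|G|-1,\ldots,2$. Before the blow-up with number $m$, the group $\Gamma$ is the product of $G$ and a torus, and the following hold.
\begin{enumerate}[(1)]
\item All the groups $G_x=G\cap\Gamma_x$ have order at most $m$.
\item Each irreducible representation of $\Gamma_x$ which is nontrivial on $G_x$ occurs in $\Tan_xM$ at least four times.
\end{enumerate}
Both hold for $(V,G)$, the second by Frobenius reciprocity.

The centre $Z$ is the union of the $M^K$ over the subgroups $K\subset G$ of order $m$. By (1) this union is disjoint; it may be empty. For $m\ge3$ we take index $1$. For $m=2$ we take index $2$, with $\iota(\mu_2)=K$ on $M^K$. In both cases all weights are $1$, so $E$ is the normal bundle. Since $N^K=0$, the stabilizers of $G$ on $B^+$ have order less than $m$.

In particular, for $m=2$ the group $G$ acts freely on $B^+$, and $\Pi=G\times\mu_2\subset\Gamma\times\Gm$ satisfies Definition~\ref{d:blowup}. We use this $\Pi$, so the group after the last blow-up is a torus.

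Let $z\in Z$, $A=\Gamma_z$ and $K=G_z$. The group $K$ is normal in $A$. By (2) and Frobenius reciprocity:
\begin{equation}\label{e:occurs}
\parbox{0.82\textwidth}{an irreducible representation $\sigma$ of a subgroup $A'\subset A$ occurs in $N$ at least four times, unless $K\subset A'$ and $K$ acts trivially on $\sigma$.}
\end{equation}
Indeed, outside the excluded case $K$ acts nontrivially on $\Ind_{A'}^A\sigma$.

This gives admissibility for $m=2$. If a component $F$ of $M^{A'}$ passes through $z$ and is not contained in $Z$, then $K\not\subset A'$. So $\ell=\dim N^{A'}\ge4>2$.

Now let $x=(z,u)\in E^+$. Its stabilizer in $\Gamma\times\Gm$ is isomorphic to the stabilizer $A'\subset A$ of the line $\CC u$. Let $\chi$ be the character of that line. Then $G_x=K\cap\ker\chi$, and
\begin{equation}\label{e:tangent}
\Tan_xB=\Tan_zZ\oplus(N\otimes\chi^{-1})\oplus\chi .
\end{equation}
If $\sigma$ is nontrivial on $G_x$, then so is $\sigma\otimes\chi$. Thus~\eqref{e:occurs} shows that (2) is preserved.

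If $G_x=1$, no later centre of Step 1 contains $x$, and $A'$ embeds in the torus, so it is abelian. There are three cases.
\begin{enumerate}[(a)]
\item $K\not\subset A'$. Then $x$ is rich, by \eqref{e:occurs} and \eqref{e:tangent}.
\item $m=2$. Then $K\subset A'$, and the stabilizer on $\cX'$ is $A'/K$. For each character $\sigma$ of $A'/K$, the character $\sigma\chi$ is nontrivial on $K$. So the image of $x$ is rich.
\item $m\ge3$ and $K\subset A'$. Then $\chi$ identifies $K$ with $\mu_m$. By \eqref{e:tangent} the weight $m-1$ does not occur in the tangent space. By \eqref{e:occurs} every character of $A'$ with weight in $[1,m-2]$ occurs at least four times.
\end{enumerate}
At the end of Step 1, every point with nontrivial stabilizer is of one of these types.

\emph{Step 2: the points of type} (c). For fixed $m$, these points form a closed subset of $E^+$, namely the nonzero vectors in the eigenbundles of the faithful characters of the groups $K$. By \eqref{e:tangent}, its components are components of fixed loci of the subgroups $\mu_m$ just described. The later blow-ups of Step 1 do not change a neighbourhood of this subset. So at the end of Step 1 the points of type (c) form finitely many disjoint connected centres, each satisfying the hypothesis of Lemma~\ref{l:rich} with $r=m$ and $b=m-2$. We blow them up. After this every point is rich.

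\emph{Step 3: reducing the stabilizers.} Suppose that the largest order $n$ of a stabilizer is greater than $1$. Choose a component $C$ of the locus where this order is attained, and a subgroup $\mu_p$ of prime order in the stabilizer along $C$. Blow up the component $Z$ of $M^{\mu_p}$ which contains $C$. Lemma~\ref{l:rich} applies with $b=p-1$, so all points remain rich, and the stabilizers on $D$ have order less than $n$.

The stabilizer is constant on each component of the locus of order $n$. So each such component lies in $Z$ or is disjoint from it, and their number has dropped. Repeating this, we reach a free action.
\end{proof}

\section{The bundles $T_m$ and their properties}\label{s:tilting}

In this section and the next we fix a weighted blow-up which satisfies \eqref{e:star} along $Z$. We assume that $\cX$ and $\cZ=[Z/\Gamma]$ are good, and we let $(T,\theta)$ be as in the definition for $\cX$. Write $\pi':\cX'\to X$ for the natural map.

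Near $z\in Z$, a representation $\sigma$ of $\hA$ gives a bundle $\OO(\sigma)$ on $\cX'$, whose sections are the equivariant maps $W^+\to\sigma$. The \emph{weights} of $\sigma$ and of $\OO(\sigma)$ are those of $\Gm\subset\hA$. Twisting by $\OO(-D)$ adds $r$ to the weights.

\begin{lemma}\label{l:window}
Near $z$ the following hold.
\begin{enumerate}[(a)]
\item Let $\sigma,\sigma'$ be irreducible of weights $j,j'$, with $j'-j>-\ell$. Then $R\pi'_*\cHom(\OO(\sigma),\OO(\sigma'))$ lies in degree zero, and consists of the equivariant regular maps $W\to\Hom(\sigma,\sigma')$.
\item The bundles $\OO(\sigma)$ with weights in $[0,\ell)$ generate $D_{qc}(\cX')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The local cohomology of $\OO_W$ along $\{u=0\}$ is spanned over the functions on $W_0$ by the monomials $s^e\prod u_i^{-m_i}$, with $e\ge0$ and all $m_i\ge1$. These have weight at most $-\ell$, which proves (a).

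The $\OO(\sigma)$ of all weights generate, since $W^+$ is quasi-affine. The Koszul complex of the $u_i$ is exact on $W^+$. Its extreme terms are line bundles whose weights differ by $\ell$, and the other weights lie strictly between these. Tensoring it with the $\OO(\sigma)$ proves (b) by induction.
\end{proof}

Let $p$ and $q$ be the maps from $[B^+/(\Gamma\times\Gm)]$ to $\cX$ and $\cX'$. The functor $q_*$ is exact. Put $\Phi=q_*Lp^*$.

\begin{lemma}\label{l:Phi}
The functor $\Phi$ takes bundles to bundles, and $\Phi\OO=\OO$. Near $z$, it takes the bundle given by an irreducible representation of $A$ to the bundle given by its unique extension to $\hA$ with weight in $[0,r)$. For bundles $\cF,\cF'$ on $\cX$ we have
\[
R\pi'_*\cHom(\Phi\cF,\Phi\cF')=\pi_*\cHom(\cF,\cF').
\]
\end{lemma}

\begin{proof}
Near $z$ every bundle on $\cX$ comes from a representation of $A$. Let $\tau$ be irreducible, with $\mu_r$ acting by $\zeta^j$ and $0\le j<r$. The $\Pi_\alpha$-equivariant $\tau$-valued functions are $t^j$ times functions on $W^+$. This gives the description of $\Phi$.

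For the last claim we use Lemma~\ref{l:window}(a), with $|j'-j|<r<\ell$. Setting $s=1$ identifies the monomials $s^e\prod u_i^{m_i}$ of weight $j'-j$ with the monomials $\prod x_i^{m_i}$ satisfying $\sum a_im_i\equiv j'-j$ modulo $r$. The condition $e\ge0$ is automatic, because $j'-j<r$.
\end{proof}

Let $Q$ be a bundle on $\cZ$ on which $\mu_r$ acts by $\zeta^j$. Pull it back to $E^+$, and let $\Gm$ act on the fibres with weight $j$. The groups $\Pi_\alpha$ then act trivially, so the result descends to $D$. We regard it as a sheaf $Q\langle j\rangle$ on $\cX'$. Near $z$ it has a resolution
\begin{equation}\label{e:res}
0\to\OO(\sigma)(-D)\xrightarrow{\ s\ }\OO(\sigma)\to Q\langle j\rangle\to0,
\end{equation}
where $\sigma=Q_z$ is placed in weight $j$.

\begin{proposition}\label{p:tilting}
There are bundles $T_r=\Phi T$ and $T_{m+1}=T_m\oplus P_m$, for $m\ge r$, with the following properties.
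\begin{enumerate}[(1)]
\item Near $z\in Z$, the bundle $T_m$ is a sum of bundles $\OO(\sigma)$. The irreducible $\sigma$ which occur are exactly those with weight in $[0,\min(m,\ell))$.
\item $\Ext^{>0}(T_m,T_m)=0$.
\item $T_m(n)\in\langle T_m\rangle$ for all $n\in\ZZ$.
\end{enumerate}
For $m=\max\ell$, the bundle $T'=T_m$ is tilting.
\end{proposition}

\begin{proof}
For $m=r$ the three properties follow from Lemma~\ref{l:Phi}, since $T$ is tilting. Suppose that $T_m$ has been constructed, and put $j=m-r$.

Let $\cZ_m$ be the union of the components of $\cZ$ on which $\ell>m$. Its derived category is a direct sum of blocks indexed by the characters of $\mu_r$. Let $Q$ be the $\zeta^j$-eigenbundle of the given tilting bundle on $\cZ_m$, twisted by a large power of the ample bundle on $X$. It generates its block, and its point modules in that block are stable for a class $\theta_Q$. Put $\cQ=Q\langle j\rangle$.

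Both bundles in \eqref{e:res} have weights in $[0,\ell)$. So by Lemma~\ref{l:window}(a) we can compute with functions on $\{s=0\}\subset W$. These have nonnegative weights, and those of weight zero are the functions on $W_0$. Since $T_m$ has weights less than $j+r$, we obtain
\[
R\pi'_*R\cHom(\cQ,T_m)=0,\qquad R\pi'_*R\cHom(\cQ,\cQ)=\pi_*\cEnd(Q),
\]
and $R\pi'_*\cHom(T_m,\cQ)$ is a coherent sheaf. By Serre's theorem and our choice of twist, this sheaf is globally generated and has no higher cohomology. Thus
\begin{equation}\label{e:homs}
\RHom(\cQ,T_m)=0,\quad\RHom(\cQ,\cQ)=\End(Q),\quad\Ext^{>0}(T_m,\cQ)=0.
\end{equation}

Choose a map $T_m^k\to\cQ$ which is surjective after applying $\Hom(T_m,-)$. By global generation and (1), near $z$ the map $\OO(\sigma)\to\cQ$ of \eqref{e:res} lifts to $T_m^k$. In particular $T_m^k\to\cQ$ is onto. Define $P_m$ by
\begin{equation}\label{e:P}
0\to P_m\to T_m^k\to\cQ\to0 .
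\end{equation}
Conversely, $T_m^k\to\cQ$ lifts to $\OO(\sigma)$ near $z$, by Lemma~\ref{l:window}(a). The resulting endomorphism of $\OO(\sigma)$ is the identity modulo $s$, hence is invertible near $z$. Therefore, near $z$,
\begin{equation}\label{e:split}
T_m^k=\OO(\sigma)\oplus\cF,\qquad P_m=\OO(\sigma)(-D)\oplus\cF,\qquad\cF\in\add T_m .
\end{equation}
Away from $\cZ_m$ we have $P_m=T_m^k$. The representation $Q_z$ contains every irreducible representation of $A$ on which $\mu_r$ acts by $\zeta^j$. So $T_{m+1}$ is a bundle satisfying (1).

By the choice of the map, $\Ext^{>0}(T_m,P_m)=0$. By \eqref{e:homs},
\[
\RHom(P_m,T_m)=\Hom(T_m^k,T_m),\qquad\RHom(\cQ,P_m)=\End(Q)[-1].
\]
Applying $\RHom(-,P_m)$ to \eqref{e:P}, we get $\Ext^{>0}(P_m,P_m)=0$ and an exact sequence
\begin{equation}\label{e:End}
0\to\Hom(T_m^k,P_m)\to\End(P_m)\to\End(Q)\to0 .
\end{equation}
This proves (2). Since $Q(n)\in\langle Q\rangle$, we have $\cQ(n)\in\langle\cQ\rangle\subset\langle T_{m+1}\rangle$, and (3) follows from \eqref{e:P}.

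Finally, suppose $\RHom(T',C)=0$. By (3), all twists of $R\pi'_*R\cHom(T',C)$ have zero cohomology, so this complex is zero. By (1) and Lemma~\ref{l:window}(b), $C$ vanishes near each point of $Z$. It vanishes elsewhere because $T$ generates. Hence $T'$ is tilting.
\end{proof}

\begin{lemma}\label{l:generated}
The natural map
\[
\Hom(T_m,P_m)\otimes_{\End(T_m)}\pi'_*\cEnd(T_m)\to\pi'_*\cHom(T_m,P_m)
\]
is an isomorphism.
\end{lemma}

\begin{proof}
Let $C$ be the cone of $\Hom(T_m,P_m)\otimes^L_{\End(T_m)}T_m\to P_m$. Then $\RHom(T_m,C)=0$. By (3), $R\pi'_*R\cHom(T_m,C)=0$. Now take cohomology in degree zero, using Lemma~\ref{l:window}(a).
\end{proof}

\section{Stability of the point modules}\label{s:stability}

Put $\Lambda'=\End(T')$, and let $\cA_z$ be the endomorphism algebra of $T'$ near $z\in Z$. By Lemma~\ref{l:window}(a), its elements are matrices of functions on $W$. Evaluation at the origin of $W$ is the quotient by the radical. So the simple $\cA_z$-modules $\sS_\sigma$ are indexed by the irreducible representations $\sigma$ of $\hA$ with weight in $[0,\ell)$, and
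\[
\sS_\sigma(\OO(\sigma'))=\Hom_{\hA}(\sigma,\sigma').
\]
We regard $\cA_z$-modules as $\Lambda'$-modules. The value of a class in $K_0\langle T'\rangle$ on such a module depends only on its restriction near $z$.

We first make the $\sS_\sigma$ stable, and then perturb the stability condition. All modules in question have dimension at most the rank of $T'$. So any fixed class takes only finitely many values on their submodules, and the large integers below can be chosen uniformly.

\begin{lemma}\label{l:first}
There is a class $\theta'$ for which all the $\sS_\sigma$, for all $z\in Z$, and all point modules of $T'$ outside $D$ are $\theta'$-stable.
\end{lemma}

\begin{proof}
Call these modules \emph{basic}. We construct $\theta_m\in K_0\langle T_m\rangle$ such that $\sM(T_m)$ is zero or $\theta_m$-stable for each basic $\sM$.

For $m=r$, the nonzero modules $\sM(T_r)$ are the point modules of $T$, by Lemma~\ref{l:Phi} and its proof. Take $\theta_r=\Phi\theta$.

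Given $\theta_m$, let $Q$ and $j$ be as in the construction of $P_m$, and put
\[
\eta=-\theta_Q\langle j\rangle,\qquad\theta_{m+1}=n\theta_m+\eta\qquad(n\gg0).
\]
The class $\theta_Q$ vanishes on all point modules of $Q$, so it is zero in the representation ring of each stabilizer. By \eqref{e:res}, the class $\eta$ is zero near every point, and vanishes on all basic modules.

Suppose first that $\sM(T_m)\ne0$. If $\sM=\sS_\sigma$, then $\sigma$ has weight less than $m$. By \eqref{e:split}, or by the equality $P_m=T_m^k$ away from $\cZ_m$, the map $\sM(P_m)\to\sM(T_m^k)$ is injective. For the same reason, $\sM(P_m)$ is spanned by the images of $\sM(T_m)$ under local morphisms $T_m\to P_m$. By Lemma~\ref{l:generated}, global morphisms suffice. So a nonzero proper submodule of $\sM(T_{m+1})$ has nonzero proper part in $\sM(T_m)$. On it we have $\theta_m\ge1$, and hence $\theta_{m+1}>0$.

Suppose next that $\sM(T_m)=0$ and $\sM(P_m)\ne0$. Then $\sM=\sS_\sigma$ with $\sigma$ of weight $m$. Let $\tau$ be the restriction of $\sigma$ to $A$. By \eqref{e:End}, $\End(P_m)$ acts on $\sM(P_m)$ through its quotient $\End(Q)$. Extend \eqref{e:P} to $W$ and restrict it to the origin. This identifies the weight $m$ part of the fibre of $P_m$ with $\Tor_1(\cQ,\CC)=Q_z$, compatibly with endomorphisms. So $\sM(P_m)$ is the point module $Q_{z,\tau}$.

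For a submodule $\sM'$ we have $\theta_m(\sM')=0$, and \eqref{e:P} gives $\sM'(\cQ)=\sM'(P_m)[1]$. Therefore $\theta_{m+1}(\sM')=\theta_Q(\sM'(P_m))$, and stability follows from that of $Q_{z,\tau}$.
\end{proof}

\begin{lemma}\label{l:local}
A finite-dimensional $\cA_z$-module $\sM$ is $\theta'$-semistable. Every $\Lambda'$-submodule $\sM'\subset\sM$ with $\theta'(\sM')=0$ is an $\cA_z$-submodule.
\end{lemma}

\begin{proof}
The first claim holds because the composition factors $\sS_\sigma$ are stable.

We check that restriction of finite-dimensional modules from $\cA_z$ to $\Lambda'$ is fully faithful. Let $U\subset X$ be an affine neighbourhood of the image of $z$. By Lemma~\ref{l:window}, $T'$ is tilting over $U$ too. So the duals of finite-dimensional $\cA_z$-modules embed fully faithfully in the category of complexes on $\pi'^{-1}(U)$ supported over $z$. This is a full subcategory of $D_{qc}(\cX')$, and on it $\RHom(T',-)$ is the same over $U$ as over $X$. Since $T'$ is tilting on $\cX'$, full faithfulness follows.

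If $\sM'\ne0$, then $\sM'$ is semistable and contains a stable submodule. This submodule is a Jordan--H\"older factor of $\sM$, so it is some $\sS_\sigma$. Its inclusion in $\sM$ is $\cA_z$-linear by full faithfulness. Divide by it and use induction on the length.
\end{proof}

Let $\rho_j=\Ind_{\mu_r}^A\zeta^j$, placed in weight $j$. It is the sum of the irreducible representations of $\hA$ of weight $j$, each with multiplicity equal to its dimension. For an $\cA_z$-module $\sM'$ and $0\le j<\ell$, put $d_j=\dim\sM'(\OO(\rho_j))$.

\begin{lemma}\label{l:growth}
Let $y=(0,u,0)\in W^+$ be a point over $z$, and let $a$ be a weight such that $u$ has a nonzero component of weight $a$. Let $\sM'$ be an $\cA_z$-submodule of a point module $T'_{y,\tau}$. Then
\[
d_j\le d_{j+a}\qquad\text{for }0\le j<\ell-a .
\]
If all these are equalities, then $\sM'$ is zero or equal to $T'_{y,\tau}$.
\end{lemma}

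\begin{proof}
The orbit $O=\hA y$ is a finite union of $\Gm$-orbits, and is closed in $W^+$. Let $\cN=\bigoplus_{j\in\ZZ}\cN_j$ be the module of sections of the equivariant bundle on $O$ with fibre $\tau^*$, graded by degree of homogeneity. Then
\[
T'_{y,\tau}(\OO(\sigma))=(\sigma\otimes\cN)^{\hA}.
\]
So $\sM'$ corresponds to $\hA$-stable subspaces $\cN'_j\subset\cN_j$ of dimensions $d_j$, for $0\le j<\ell$. They satisfy
\begin{equation}\label{e:closed}
u_i\cN'_j\subset\cN'_{j+a_i}\qquad\text{for }0\le j<\ell-a_i .
\end{equation}
A general linear combination $f$ of the coordinates of weight $a$ vanishes nowhere on $O$. It acts bijectively on $\cN$, which gives the inequalities.

Suppose that they are equalities. Then the rule $\cN'_{j+a}=f\cN'_j$ extends the definition of $\cN'_j$ to all $j\in\ZZ$. If $u_i$ is not a multiple of $f$, then $\ell\ge a+a_i$. So the range in \eqref{e:closed} meets every residue class modulo $a$, and \eqref{e:closed} holds for all $j$.

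The $u_i$ and $f^{-1}$ generate $\CC[O]$. Hence $\bigoplus\cN'_j$ is the $\CC[O]$-submodule generated by the original subspaces, and it is $\hA$-stable. Since $\tau$ is irreducible, it is zero or all of $\cN$.
\end{proof}

\begin{lemma}\label{l:regular}
Let $(F,H)$ be an orbifold. There is a representation $\Omega$ of $H$ whose restriction to each stabilizer is a positive multiple of the regular representation.
\end{lemma}

\begin{proof}
Let $n$ be a common multiple of the orders of the stabilizers. Choose characters of $H^0$ representing all classes modulo $n$-th powers, and induce their sum to $H$. The character of the result vanishes outside $H^0$, and at all nontrivial $n$-torsion points of $H^0$.
\end{proof}

Write $[a]=1+t+\cdots+t^{a-1}$, where $t$ is now a formal variable.

\begin{proposition}\label{p:good}
The orbifold $\cX'$ is good, with a tilting bundle $T'$ which has $\Phi T$ as a direct summand.
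\end{proposition}

\begin{proof}
Fix a component $[Z_\alpha/\Gamma_\alpha]$ of $\cZ$. By \eqref{e:star}, the integer
\[
b=\ell-1-r-\sum_{a\in\Sigma}(a-1)
\]
is nonnegative. Consider the polynomial
\[
h(t)=\sum_{j=0}^{\ell-r-1}h_jt^j=(1+t)^b\prod_{a\in\Sigma}[a].
\]
For each $a\in\Sigma$ we have
\begin{equation}\label{e:poly}
(t^r-1)h(t)=(t^a-1)\,g_a(t),\qquad g_a(t)=[r]\,(1+t)^b\prod_{a'\ne a}[a'] .
\end{equation}
The coefficients $g_{a,j}$ of $g_a$ are positive for $0\le j<\ell-a$, and zero otherwise.

Take $\Omega$ from Lemma~\ref{l:regular} for $(Z_\alpha,\Gamma_\alpha)$, and let $\Omega_j$ be the $\zeta^j$-eigenbundle of $\Omega\otimes\OO$. Let $\Theta$ be the sum, over all components of $\cZ$, of the classes $-\sum_jh_j[\Omega_j\langle j\rangle]$. It vanishes on the point modules outside $D$.

By \eqref{e:res}, near $z$ the class of $\Omega_j\langle j\rangle$ is $c([\OO(\rho_j)]-[\OO(\rho_{j+r})])$, where $c=\dim\Omega/|A|$. So for an $\cA_z$-module $\sM'$ and any $a\in\Sigma$, the identity \eqref{e:poly} gives
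\[
\Theta(\sM')=c\sum_jh_j(d_{j+r}-d_j)=c\sum_{0\le j<\ell-a}g_{a,j}(d_{j+a}-d_j).
\]
Choose $a$ as in Lemma~\ref{l:growth}. That lemma shows that $\Theta$ is positive on every nonzero proper $\cA_z$-submodule of $T'_{y,\tau}$. On $T'_{y,\tau}$ itself $\Theta$ vanishes, since $f$ acts bijectively.

Now take $n\theta'+\Theta$ with $n\gg0$. The point modules outside $D$ remain stable, by Lemma~\ref{l:first}. For a nonzero proper submodule of a point module on $D$, Lemma~\ref{l:local} leaves two possibilities: either $\theta'\ge1$, or $\theta'=0$ and $\Theta>0$. In both cases $n\theta'+\Theta$ is positive.
\end{proof}

\section{Weighted projective bundles}\label{s:bundles}

\begin{proposition}\label{p:bundle}
A weighted projective bundle over a good orbifold is good.
\end{proposition}

\begin{proof}
Use the notation of Definition~\ref{d:bundle}. Define $\ell$ and $\Sigma$ from the $\Gm$-weights of the normal bundle of $F$ in $\overline E$. For a bundle $Q$ on $[F/H]$ on which $\mu_r$ acts by $\zeta^j$, let $Q\langle j\rangle$ be its pullback, placed in weight $j$. Lemma~\ref{l:window} holds for the local model $W=W_0\times N$, with the same proof.

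For $0\le j<\ell$, let $Q_j$ be the $\zeta^j$-eigenbundle of the given tilting bundle, twisted by $(n_j)$, where $n_0\ll n_1\ll\cdots$. Let $\theta_j$ be the corresponding stability class. Put $T'=\bigoplus_jQ_j\langle j\rangle$.

The complex $\RHom(Q_j\langle j\rangle,Q_{j'}\langle j'\rangle)$ is zero for $j'<j$ and is $\End(Q_j)$ for $j'=j$. For $j'>j$ it lies in degree zero, by Serre vanishing. The category $\langle T'\rangle$ is closed under twists. So $T'$ is tilting, by the last paragraph of the proof of Proposition~\ref{p:tilting}.

If $\sigma$ has weight $j$, the module $\sS_\sigma$ vanishes on all summands other than $Q_j\langle j\rangle$, and there it is a point module of $Q_j$. So it is stable for $\theta'=\sum_j\theta_j\langle j\rangle$. Lemmas~\ref{l:local} and~\ref{l:growth} now hold with the same proofs.

If $\dim N=1$, the range of $j$ in Lemma~\ref{l:growth} is empty. The point modules are then simple over $\cA_z$, hence $\theta'$-stable.

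If $\dim N\ge2$, then $b=\ell-2-\sum_{a\in\Sigma}(a-1)\ge0$. Put
\[
\sum_{j=0}^{\ell-1}c_jt^j=(t-1)(1+t)^b\prod_{a\in\Sigma}[a],\qquad\Theta=\sum_jc_j[\Omega_j\langle j\rangle].
\]
For each $a\in\Sigma$, the quotient of this polynomial by $t^a-1$ has positive coefficients in all degrees $0\le j<\ell-a$. As in Proposition~\ref{p:good}, all point modules are stable for $n\theta'+\Theta$ with $n\gg0$.
\end{proof}

\section{Main theorem}\label{s:main}

Let $\tau_0,\ldots,\tau_c$ be the irreducible representations of $G$, with $\tau_0$ trivial. The \emph{McKay quiver} has vertices $0,\ldots,c$, and its arrows from $i$ to $j$ form a basis of $\Hom_G(\tau_i\otimes V,\tau_j)$. They generate the algebra
\[
\Lambda_0=\End_G\Bigl(\bigoplus_{i=0}^c\tau_i\otimes\OO_V\Bigr),
\]
which is the path algebra modulo the commutativity relations. It is Morita equivalent to $\CC[V]\rtimes G$.

\begin{theorem}[Main Theorem]\label{t:main}
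Let $G$ be a finite group, and let $V$ be a representation in which every nontrivial irreducible representation of $G$ occurs at least four times. There is a projective resolution $Y\to V/G$, an isomorphism over the smooth locus, with vector bundles $R_0=\OO_Y,R_1,\ldots,R_d$, where $d\ge c$, having the following properties.
\begin{enumerate}[(i)]
\item For $i\le c$, the bundle $R_i$ extends the bundle defined by $\tau_i$ on the smooth locus, and $\End(R_0\oplus\cdots\oplus R_c)=\Lambda_0$. There is a fully faithful functor $D^b_G(V)\to D^b(Y)$ taking $\tau_i\otimes\OO_V$ to $R_i$.
\item The bundle $R=R_0\oplus\cdots\oplus R_d$ is tilting. The algebra $\Lambda=\End(R)$ is given by a finite quiver with relations on the vertices $0,\ldots,d$, which contains the McKay quiver as a full subquiver.
\item For a suitable generic $\theta$, the map $y\mapsto R_y$ is an isomorphism of $Y$ onto a connected component of the fine moduli space $M_\theta$ of $\theta$-stable $\Lambda$-modules with dimension vector $(\operatorname{rank}R_i)_i$.
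\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $G\ne1$. Take the sequence of Proposition~\ref{p:resolution}. We claim that at every stage all stratum orbifolds are good.

At the start they have the form $(V^K,H)$, with $H$ finite. The bundle $\CC[H]\otimes\OO$ is tilting and its point modules are simple, so we can take $\theta=0$.

Suppose that the claim holds for $(M,\Gamma)$, and consider an admissible blow-up. The components of its centre are strata, so Lemma~\ref{l:strata} applies. The stratum orbifolds of type (b) are good by Proposition~\ref{p:bundle}.

For type (a), the centre $[(F\cap Z)/H]$ is a disjoint union of stratum orbifolds of $(M,\Gamma)$, so it is good. If $r>1$, it satisfies \eqref{e:star} by admissibility. If $r=1$, we may discard its components of codimension one without changing the blow-up of the stack, and the others satisfy \eqref{e:star}. If the centre is empty, the stack is unchanged. Otherwise Proposition~\ref{p:good} applies. This proves the claim.

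Apply this induction to the whole orbifold, starting from the tilting bundle $\bigoplus\tau_i\otimes\OO_V$. We obtain a tilting bundle $R$ on $Y$ and a class $\theta$ for which all the modules $R_y$ are stable. For $i\le c$, let $R_i$ be the image of $\tau_i\otimes\OO_V$ under the composite of the functors $\Phi$. These are summands of $R$, and Lemma~\ref{l:Phi} gives (i).

Write $\theta$ as a difference of classes of bundles in $\add R$, and add these bundles to $R$ as further summands. This does not change $\add R$, and now $\theta$ is a linear function of the dimension vector. The algebra $\Lambda$ is a finite module over $\CC[V]^G$, so it is finitely generated. Choose generators in the spaces $\Hom(R_i,R_j)$, using the McKay arrows when $i,j\le c$. This gives (ii).

Stability of all the $R_y$ is expressed by finitely many strict inequalities on $\theta$. The dimension vector is indivisible, since $R_0$ has rank one. So we can perturb $\theta$ to a generic parameter. The moduli space $M_\theta$ is then fine~\cite[Proposition~5.3]{King}, and $R$ defines a morphism $\varphi:Y\to M_\theta$.

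The module $R_y$ is dual to $\RHom(R,\OO_y)$. By (ii), the map $\varphi$ is injective, and the tangent space of $M_\theta$ at $\varphi(y)$ is
\[
\Ext^1_\Lambda(R_y,R_y)\cong\Ext^1_Y(\OO_y,\OO_y),
\]
which has dimension $\dim Y$. Injectivity shows that $M_\theta$ has dimension at least $\dim Y$ at this point. So $M_\theta$ is smooth of that dimension along the image, and $\varphi$ is an open immersion by Zariski's main theorem.

Finally, the action of $\End(R_0)=\CC[V]^G$ at the vertex $0$ defines a morphism $M_\theta\to V/G$. Its composite with $\varphi$ is the resolution, which is proper. Hence the image of $\varphi$ is closed, and (iii) follows.
\end{proof}

\begin{remark}\label{r:canonical}
For a group without reflections, property (i) forces $X=V/G$ to have canonical singularities. Indeed, let $f:Y\to X$ be the resolution and put $\cF=\bigoplus_{i\le c}R_i^{\dim\tau_i}$. Since $R^{>0}f_*\cEnd(\cF)=0$, Grothendieck duality shows that $f_*(\cEnd(\cF)\otimes\omega_Y)$ is reflexive. The regular representation is unchanged by tensoring with $\det V$. So there is an isomorphism $\cF\to\cF\otimes\omega_Y$ over the smooth locus, and it extends to a morphism on $Y$. Its determinant is a generator of $\OO_X(|G|K_X)$ which is regular on $Y$.
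\end{remark}

\begin{example}
Let $G=\{\pm1\}$ act on $\CC^n$, with $n\ge4$. One blow-up of index $2$ gives the total space $Y$ of $\OO_{\PP^{n-1}}(-2)$, and we can take $R_j=\OO(j)$ for $0\le j<n$. The algebra $\Lambda$ is generated by maps $u_1,\ldots,u_n:R_j\to R_{j+1}$ and $s:R_{j+2}\to R_j$. The McKay quiver sits on the vertices $0$ and $1$, with arrows $u_i$ and $su_i$. The stability parameter of Proposition~\ref{p:good} is given by
\[
\sum_j\theta_jt^j=(t^2-1)(1+t)^{n-3}.
\]
For $n=4$ this is $\theta=(-1,-1,1,1)$.
\end{example}

Remark~\ref{r:canonical} suggests the natural range of the theorem, which our method does not reach.

\begin{question}
Does the conclusion of Theorem~\ref{t:main} hold whenever $G$ contains no reflections and $V/G$ has canonical singularities?
\end{question}

\end{document}
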